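\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{defi}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}^{d-1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Slightly deformed crystals]{The linear Boltzmann equation for slightly deformed crystals, and other point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lorentz gas on a lattice does not obey the linear Boltzmann equation in the Boltzmann--Grad limit. We determine how far the scatterers must be moved for the equation to hold. In dimension $d\geq 2$, a displacement of size $O(|x|^{-1/(d-1)})$ is never enough. A typical smooth, slowly varying displacement of any larger order is enough, and not only for lattices: it works for every uniformly discrete set with a density. We also prove that the equation holds after almost every smooth macroscopic strain of such a set.

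\medskip
\noindent\textsc{R\'esum\'e.} Nous d\'eterminons de combien il faut d\'eplacer les obstacles d'un gaz de Lorentz p\'eriodique pour obtenir l'\'equation de Boltzmann lin\'eaire \`a la limite de Boltzmann--Grad. Au-del\`a de ce seuil, une d\'eformation lisse typique convient pour tout ensemble uniform\'ement discret ayant une densit\'e.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

In the Lorentz gas, a point particle travels at unit speed among fixed balls and is reflected by them. Lorentz \cite{Lo} predicted that when the balls are small, a cloud of such particles evolves by the linear Boltzmann equation. Whether he was right depends on where the balls are.

For Poisson distributed centres, the prediction was proved on average over the centres by Gallavotti \cite{Ga} and Spohn \cite{Sp}, and for almost every configuration by Boldrighini, Bunimovich and Sinai \cite{BBS}. For a lattice it is false. The free path has a polynomial tail \cite{BGW,GW}, which rules out the equation \cite{Go}, and the true limit, found by Marklof and Str\"ombergsson \cite{MS1}, has memory. Limits with memory also occur for quasicrystals \cite{MS4} and for polycrystals with macroscopic grains \cite{MS2}.

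No crystal is perfect, so one would like to know \emph{how much a crystal has to be deformed for Lorentz's prediction to become true}. The equation has been derived for planar lattices from which most scatterers are deleted at random \cite{CPR,RW}. The two results closest to ours concern displacements. Marklof and Str\"ombergsson \cite{MS3} moved the points of a lattice at random by amounts comparable to the radius of the balls, and found a free path law which is still not exponential. Wennberg \cite{We} moved the points of a planar lattice independently, by amounts which exceed the radius by a power but are small compared to the mesh, and obtained the Boltzmann equation on average over the displacements.

To our knowledge, this left several questions open. Where is the threshold? Must neighbouring scatterers move independently, or can the deformation be smooth? Does the equation hold for one fixed deformed crystal? What happens when the initial set is not a lattice? We answer these questions in all dimensions.

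The mechanism is the following. A smooth deformation moves a small piece of the crystal almost rigidly, so it does not disturb the local order. However, it puts distant pieces out of step with one another. A typical line meets at most one ball in each piece, so the particle does not notice the local order.

\subsection{Loose configurations}

Let $d\geq 2$. We use macroscopic units: the balls have radius $r\to 0$, and their typical spacing $\eps$ is defined by
$$\eps^d=r^{d-1}.$$
A \emph{configuration} is a countable family $\Y$ of centres in $\R^d$. It is \emph{$A$-separated} if any two of them are at distance at least $\eps/A$. Since $r/\eps\to0$, the balls are then disjoint for small $r$. We write $(x_t,v_t)$ for the billiard trajectory with initial datum $(q,v)\in\R^d\times\Sp$. A particle starting inside a ball is left in its initial state forever.

The differential cross section of the unit ball is $\sigma(v,v')=\frac14|v-v'|^{3-d}$. Its integral in $v'$ is the volume $\omega$ of the unit ball of $\R^{d-1}$. By a \emph{density of scatterers} we mean a bounded Borel function $\rho\geq0$ on $\R^d$ whose integral along a segment depends continuously on the endpoints. The \emph{random flight} with density $\rho$ is the Markov process which moves freely, and jumps from $(x,v)$ to $(x,v')$ at rate $\rho(x)\sigma(v,v')dv'$. Its law evolves by the linear Boltzmann equation
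$$\partial_tf+v\cdot\nabla_xf=\rho(x)\int_{\Sp}\sigma(v,v')\big(f(t,x,v')-f(t,x,v)\big)\,dv'.$$

\begin{defi}
A family $(\Y_r)$ of configurations has a \emph{Boltzmann limit} with density $\rho$ if, for every absolutely continuous law of $(q,v)$, the finite-dimensional distributions of $(x_t,v_t)_{t\geq0}$ converge as $r\to0$ to those of the random flight with density $\rho$.
\end{defi}

A \emph{test} consists of a continuous, compactly supported probability density $f_0$ on $\R^d\times\Sp$, finitely many observation times in an interval $[0,T]$, and a Lipschitz function $G$, with values in $[0,1]$, of the positions and velocities at these times. We denote by $F_r(\Y)$ the mean of $G$ for the billiard in $\Y$ with initial density $f_0$, and by $B(\rho)$ its mean for the random flight.

Our general result concerns random configurations of the following kind.

\begin{defi}
Let $A\geq1$, $r\leq a\leq h$ and $\eps\leq h\le 1$. Let $Z\subset\R^d$ be an $A$-separated set, whose points we call \emph{sites}. Let $(\xi_j)$ be countably many independent random variables, each attached to a point $o_j\in\R^d$. A random configuration $\Y=(Y_z)_{z\in Z}$ is \emph{$A$-loose}, with \emph{amplitude} $a$ and \emph{range} $h$, if:
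\begin{enumerate}
\item for all values of the $\xi_j$, it is $A$-separated and $|Y_z-z|\leq Aa$ for all $z$;
\item $Y_z$ is a measurable function of the $\xi_j$ with $|o_j-z|\leq Ah$, and every ball of radius $h$ contains $o_j$ for at most $A$ indices $j$;
\item $Y_z$ has a density $g_z$ with Lipschitz constant at most $Aa^{-d-1}$.
\end{enumerate}
\end{defi}

\begin{thm}\label{general}
Fix $A$ and a test, and let $r\to0$, possibly along a sequence. Let $\Y_r$ be $A$-loose, with sites $Z_r$, amplitude $a=a(r)$ and range $h=h(r)$. Assume that
$$a/r\to\infty,\qquad h\to0,\qquad \eps^d\sum_{z\in Z_r}\delta_z\to\rho(x)\,dx\quad\text{vaguely},$$
where $\rho$ is a density of scatterers. Then $\E F_r(\Y_r)\to B(\rho)$. Moreover, for small $r$ and all $\eta>0$,
\begin{equation}\label{conc}
\PP\big(|F_r(\Y_r)-\E F_r(\Y_r)|\geq\eta\big)\leq2\exp(-c\,\eta^2h^{-d}).
\end{equation}
The constant $c>0$ and the smallness of $r$ in \eqref{conc} depend only on $d$, $A$ and the test.
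\end{thm}

So it suffices that the displacements be large compared to the radius, and that their range of dependence be small compared to the mean free path. No rate is needed in either condition. The case $h=\eps$ covers independent displacements of any size $a$ with $r\ll a\ll\eps$.

\subsection{Main example, and a related result on strains}

Let $P\subset\R^d$ be uniformly discrete and of \emph{density one}, meaning that $\eps^d\sum_{p\in P}\delta_{\eps p}$ converges vaguely to Lebesgue measure as $\eps\to0$. After a dilation, lattices and regular model sets are of this kind.

Fix smooth, compactly supported functions $\psi,\chi:\R^d\to[0,1]$ such that $\psi=1$ on $[0,1]^d$, $\chi=1$ on $\{1\leq|x|\leq2\}$, and $\chi=0$ outside $\{1/2\leq|x|\leq4\}$. Let $\xi_{m,k}$, for $m\geq0$ and $k\in\Z^d$, be independent random vectors in the closed unit ball, with a common density which is Lipschitz on $\R^d$.

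Choose $\beta\in[0,1)$ and a sequence with $\alpha_0=1$ and $\alpha_m/2\leq\alpha_{m+1}\leq\alpha_m$. Put
$$u(x)=\tau\sum_{m\geq0}\alpha_m\,\chi(2^{-m}x)\sum_{k\in\Z^d}\psi(2^{-\beta m}x-k)\,\xi_{m,k},$$
where $\tau>0$ is so small that $u$ is always $\frac12$-Lipschitz. For $|x|$ of order $2^m$, the derivatives of $u$ of order $j\geq 0$ are $O(\alpha_m|x|^{-\beta j})$. Thus $u$ is a smooth field with amplitude $\alpha_m$ and wavelength $|x|^\beta$. For any displacement $u$, we write
$$P_u=\{p+u(p)\,:\,p\in P\}.$$

\begin{thm}\label{threshold}
\ \begin{enumerate}
\item Let $P$ be uniformly discrete and of density one, and assume that $2^{m/(d-1)}\alpha_m\to\infty$. Then almost surely the family $(\eps P_u)$ has a Boltzmann limit with density $1$.
\item Let $P=\Z^d$, and let $u$ be any map with $u(p)=O(|p|^{-1/(d-1)})$ such that $P_u$ is uniformly discrete. Then $(\eps P_u)$ does not have a Boltzmann limit with density $1$.
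\end{enumerate}
\end{thm}

The threshold for a lattice is therefore exactly $|x|^{-1/(d-1)}$. The second statement is an easy consequence of \cite{GW}; the work lies in the first. There, $P_u$ is one fixed set, and $r$ tends to zero through all values. When $\alpha_m\to0$, this set is asymptotic to $P$, so that far from the origin no observation on a bounded scale tells it apart from the perfect crystal.

An elastic strain is a deformation whose wavelength is macroscopic. Theorem~\ref{general} applies to these too, through their very weak high frequencies. Let $\Phi_0$ be a smooth bi-Lipschitz diffeomorphism of $\R^d$, for instance the identity, and let
$$\Phi(x)=\Phi_0(x)+\tau\sum_{m\geq0}2^{-m^2}\sum_{k\in\Z^d}\psi(2^mx-k)\,\xi_{m,k}.$$
We now take $\tau>0$ so small that $(\Phi-\Phi_0)\circ\Phi_0^{-1}$ is always $\frac12$-Lipschitz. Then $\Phi$ is a smooth diffeomorphism, bi-Lipschitz with uniform constants, and each derivative of $\Phi-\Phi_0$ is $O(\tau)$.

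\begin{thm}\label{strain}
Let $P$ be uniformly discrete and of density one. Almost surely, the family $(\Phi(\eps P))$ has a Boltzmann limit with density $\rho_\Phi=|\det D(\Phi^{-1})|$.
\end{thm}

In particular, for every $P$, the strains for which the Boltzmann equation holds are $C^\infty$-dense among smooth bi-Lipschitz diffeomorphisms. Our positive results concern typical deformations. We do not decide the case of a prescribed nonlinear one.

\subsection{Plan of the paper}

In Section~\ref{sure}, we gather the estimates which hold for every separated configuration.

In Section~\ref{lines}, we study the mean density of a loose configuration. When $a\ll\eps$, it is concentrated on a set of small volume. We show that its integrals along most lines nevertheless converge, by the energy computation used in Kaufman's proof of the projection theorem \cite{Ka}.

In Section~\ref{proofgeneral}, we prove Theorem~\ref{general}. We follow Gallavotti's scheme \cite{Ga}: a lower bound on the weight of each collision history is enough, because total mass is conserved.

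In Section~\ref{almostsure}, we deduce Theorems~\ref{threshold} and~\ref{strain}.

\section{Separated configurations}\label{sure}

We fix $A$ and a test. Let $D$ be a ball centred at the origin which contains every point within distance $T+3$ of the positions in the support of $f_0$. Centres outside $D$ have no influence on $F_r$. In this section, constants $C$ depend only on $d$, $A$ and the test, configurations are $A$-separated, and $r$ is small; in particular $4r<\eps/A$. A ball of radius $s\geq\eps$ contains at most $C(s/\eps)^d$ centres, so $D$ contains at most $Cr^{1-d}$ of them.

\subsection{Flux estimates}

\begin{lem}\label{flux}
Let $y$ be a centre and $I$ a time interval of length $t\geq0$. For the measure $dq\,dv$ on initial data, the following hold.
\begin{enumerate}
\item The particle is within $2r$ of $y$ at some time in $I$ on a set of measure at most $C(t+r)r^{d-1}$.
\item The number of collisions with $y$ during $I$ has integral at most $Ctr^{d-1}$.
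\item The particle enters the ball of radius $2r$ about $y$ during $I$, along a line whose distance to $y$ lies in $[r-r^2,r+r^2]$, on a set of measure at most $Ctr^d$.
\end{enumerate}
\end{lem}

\begin{proof}
The flow preserves $dq\,dv$. So the integral of the number of crossings of a hypersurface during $I$ is $t$ times the flux through it. The inward flux through a sphere about $y$, carried by the lines whose distance to $y$ lies in a set $E$, is at most $|\Sp|$ times the volume of $\{w\in\R^{d-1}:|w|\in E\}$. This gives (2) and (3). For (1), we add the particles which are already within $2r$ of $y$ at the beginning of $I$; they have measure $Cr^d$.
\end{proof}

\subsection{Changing the configuration}

\begin{lem}\label{few}
If $\Y$ and $\Y'$ become equal after removing at most $N$ centres from each, then $|F_r(\Y)-F_r(\Y')|\leq CNr^{d-1}$.
\end{lem}

\begin{proof}
By Lemma~\ref{flux}(1), outside a set of initial data of measure $CNr^{d-1}$, neither trajectory approaches a removed centre of its own configuration during $[0,T]$. Both then coincide with the trajectory in the common part.
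\end{proof}

The next lemma will allow us to pass from a sequence of radii to all radii.

\begin{lem}\label{tiny}
Let $n\geq1$ and $L=2n+4$. Suppose that $|r'-r|\leq r^L$, and that $\Y'$ is obtained from $\Y$ by moving each centre by at most $r^L$. Then
$$|F_r(\Y)-F_{r'}(\Y')|\leq C(1/n+r).$$
\end{lem}

\begin{proof}
Discard the initial data whose trajectory in $\Y$ does one of the following during $[0,T+1]$: it has more than $n$ collisions; it is within $2r$ of a centre at time $0$ or at an observation time; it has a nearly grazing passage, as in Lemma~\ref{flux}(3). Summing that lemma over the centres in $D$, we see that the discarded set has probability at most $C(1/n+r)$ under $f_0$.

Take a remaining initial datum. Extend the $i$-th free flight of each trajectory, $i\geq0$, to an affine function of $t\in[0,T+1]$. We claim that the two trajectories hit corresponding balls in the same order, as long as the first one does so before time $T+\frac12$, and that their $i$-th flights differ by at most $\delta_i=r^{L-2i}\leq r^4$ in position and in velocity.

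The flights of index $0$ are equal. Assume the bound for index $i$. During its $i$-th flight, up to time $T+\frac34$, the first trajectory stays at distance at least $r+r^2$ from all centres except those at the two ends of the flight. So the second trajectory misses the corresponding balls. By convexity, it cannot hit again the ball it has just left.

Let $b\leq r-r^2$ be the distance from the first line to the next centre. The collision time is the time of closest approach minus $(r^2-b^2)^{1/2}$, and this square root is at least $r^{3/2}$. When we pass to the second trajectory, the time of closest approach changes by $O(\delta_i)$, and $r^2-b^2$ changes by $O(r\delta_i)$. Hence the collision still takes place, its time changes by $O(r^{-1/2}\delta_i)$, and the unit normal changes by $O(r^{-3/2}\delta_i)$. The next flights differ by $O(r^{-3/2}\delta_i)$, which is at most $\delta_{i+1}$ for small $r$. This proves the claim.

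Each observation time is at distance at least $r$ from the collision times of the first trajectory. At such a time the two particles are thus on corresponding flights, and the two values of $G$ differ by $O(r^4)$.
\end{proof}

\subsection{Reduction to countably many tests}

\begin{lem}\label{countable}
There is a countable family of tests with the following property. If $(\Y_r)$ is $A$-separated and $F_r(\Y_r)\to B(\rho)$ for each of these tests, then $(\Y_r)$ has a Boltzmann limit with density $\rho$.
\end{lem}

\begin{proof}
Take $f_0$ in a countable set which is $L^1$-dense among probability densities, rational observation times, and $G$ in a countable family which determines weak convergence. Fix such an $f_0$. By Lemma~\ref{flux}(2), the probability of a collision in a subinterval of $[0,T]$ of length $t$ is at most $Ct$, uniformly in $r$. A similar bound holds for the jumps of the random flight. So convergence at rational times implies convergence at all times. Finally, changing $f_0$ changes the law of either process by at most the $L^1$ norm of the change.
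\end{proof}

\section{The mean density along lines}\label{lines}

In this section and the next, we work under the hypotheses of Theorem~\ref{general}, and constants may also depend on $\rho$. Define
$$\lambda(y)=\eps^d\sum_{z}g_z(y),\qquad \lambda^\sharp(y)=\eps^da^{-d}\,\#\{z:|z-y|\leq(A+3)a\}.$$
The density $g_z$ is supported within $Aa$ of $z$, so $g_z\leq Ca^{-d}$. For $|y'-y|\leq3r$, we therefore have
\begin{equation}\label{regular}
\lambda(y')\leq C\lambda^\sharp(y),\qquad|\lambda(y')-\lambda(y)|\leq C\,\frac ra\,\lambda^\sharp(y).
\end{equation}
Since $a\to0$, the measures $\lambda(y)dy$ converge vaguely to $\rho(y)dy$.

\subsection{An energy estimate}

\begin{lem}\label{energy}
The integrals $\int_D\lambda^\sharp$ are bounded. For all $y\in\R^d$ and $\eta>0$,
$$\int_{|y'-y|\leq\eta}\frac{\lambda^\sharp(y')}{|y'-y|^{d-1}}\,dy'\leq C\Big(\eta+(r/a)^{d-1}\Big).$$
\end{lem}

\begin{proof}
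Consider a ball of radius $s$. At most $C(1+(s+a)/\eps)^d$ sites contribute to the integral of $\lambda^\sharp$ over it, and each contributes at most $C\eps^d\min(1,(s/a)^d)$. The integral is thus at most
$$C\big(s^d+\eps^d\min(1,(s/a)^d)\big).$$
This gives the first statement. For the second, multiply by $s^{1-d}$ and sum over $s=2^{-j}\eta$, $j\geq0$. The result is at most $C(\eta+\eps^da^{1-d})$, and $\eps^d=r^{d-1}$.
\end{proof}

\subsection{Convergence along most lines}

An oriented line $\ell=w+\R v$ is given by $v\in\Sp$ and $w\in v^\perp$. We use the measure $d\ell=dv\,dw$ on the set of lines meeting $D$; this set has finite measure. For a function $\varphi$ of $y$, or of $(y,v)$, let $X\varphi(\ell)$ be its integral along $\ell\cap D$, where $v$ is the direction of $\ell$. If $\varphi$ depends only on $y$, polar coordinates give
\begin{equation}\label{xray}
\int(X\varphi)^2\,d\ell=2\iint_{D\times D}\frac{\varphi(y)\varphi(y')}{|y-y'|^{d-1}}\,dy\,dy'.
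\end{equation}
We measure the defect of a line by
$$\Theta(\ell)=\sup_S\Big|\int_S(\lambda-\rho)\Big|+\frac ra\,X\lambda^\sharp(\ell),$$
the supremum being taken over the segments $S\subset\ell\cap D$.

\begin{lem}\label{most}
The functions $X\lambda^\sharp$ are bounded in $L^2(d\ell)$, and $\Theta\to0$ in $L^2(d\ell)$. In particular, $X\lambda\to X\rho$ in $L^2(d\ell)$.
\end{lem}

\begin{proof}
The first statement follows from \eqref{xray} and Lemma~\ref{energy}. It shows that the second term of $\Theta$ tends to zero.

Let $Q\subset D$ be convex, and let $\varphi=1_Q(\lambda-\rho)$. In \eqref{xray}, replace the kernel by the continuous kernel $\min(|y-y'|^{1-d},\eta^{1-d})$. The new integral tends to zero, because $1_Q\lambda\,dy$ converges weakly to $1_Q\rho\,dy$. Since $|\varphi|\leq C(\lambda^\sharp+1)$, Lemma~\ref{energy} bounds the error by $C(\eta+(r/a)^{d-1})$. As $\eta$ is arbitrary, $X\varphi\to0$ in $L^2$.

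Now cut $D$ into convex pieces $Q$ by a grid of mesh $\eta$. Given $S\subset\ell\cap D$, all but at most two of the intervals $\ell\cap Q$ are contained in $S$ or disjoint from it. For the exceptional ones,
$$\Big|\int_{S\cap Q}(\lambda-\rho)\Big|\leq\max\big(X(1_Q\lambda),X(1_Q\rho)\big)\leq|X(1_Q(\lambda-\rho))|+C\eta.$$
So the first term of $\Theta$ is at most $\sum_Q|X(1_Q(\lambda-\rho))|+C\eta$. Let $r\to0$, then $\eta\to0$.
\end{proof}

\subsection{Empty tubes}

We only need a lower bound for the probability that a tube is empty. As in the local lemma of Erd\H{o}s and Lov\'asz \cite{EL}, first moments and a finite range of dependence are enough for this.

\begin{prop}\label{void}
Let $\gamma$ be a polygonal path of length at most $T$, whose $1$-neighbourhood lies in $D$, made of segments carried by lines $\ell_0,\dots,\ell_n$. Let $U(\gamma)$ be the probability that no centre of $\Y_r$ is within distance $r$ of $\gamma$. Then
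$$U(\gamma)\geq\exp\Big(-\omega\int_\gamma\rho\Big)-C\Big(h+\sum_{i=0}^n\min(1,\Theta(\ell_i))\Big),$$
where $C$ may depend on $n$.
\end{prop}

\begin{proof}
Put $\theta=h+\sum_i\Theta(\ell_i)$. We may assume $\theta\leq1$, since otherwise the bound is trivial for $C\geq 1$.

Let $S\subset\ell_i$ be a segment of $\gamma$, or a part of one. The expected number of centres within $r$ of $S$ is $r^{1-d}$ times the integral of $\lambda$ over the $r$-neighbourhood of $S$. This neighbourhood lies in a cylinder of radius $r$, whose axis is $S$ extended by $r$ at both ends. Using \eqref{regular} to compare $\lambda$ with its values on the axis, we find that the expected number is at most
\begin{equation}\label{tube}
\omega\int_S\rho+C\big(r+\Theta(\ell_i)\big).
\end{equation}

Tile $\R^d$ by cubes $Q_k$ of side $h$. Let $E_k$ be the event that $Y_z$ is within $r$ of $\gamma$ for some site $z\in Q_k$, and let $p_k=\PP(E_k)$. Only finitely many of these events are possible. The centres attached to $Q_k$ lie in a fixed ball of radius $Ch$, so only parts of length $Ch$ of the segments matter for $E_k$. Hence \eqref{tube} gives
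$$\sum_kp_k\leq\omega\int_\gamma\rho+C\theta,\qquad\max_kp_k\leq C\theta.$$

Call two cubes neighbours if their distance is at most $2Ah$. Each cube has at most $C$ neighbours, and $E_k$ is independent of the family of events attached to the other cubes. Let $u_k$ be the probability that none of $E_1,\dots,E_k$ occurs. The probability that none occurs among the non-neighbours of $Q_k$ of index less than $k$ is at most $u_{k-1}+C\theta$. Therefore
$$u_{k-1}-u_k\leq p_k(u_{k-1}+C\theta).$$
By induction, and since $0\leq e^{-p}-(1-p)\leq p^2$,
$$U(\gamma)\geq\prod_k(1-p_k)-C\theta\sum_kp_k\geq e^{-\sum_kp_k}-C\theta\sum_kp_k.$$
The bound on $\sum_kp_k$ concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{proofgeneral}

\subsection{Collision histories}

A \emph{history} with $n$ collisions is a tuple
$$H=(q,v_0,t_1,v_1,\dots,t_n,v_n),\qquad0<t_1<\dots<t_n<T,\quad v_i\neq v_{i-1}.$$
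It defines a polygonal path $\gamma_H$ of length $T$, which starts from $q$ with velocity $v_0$ and takes the velocity $v_i$ at time $t_i$. In this section, $x_1,\dots,x_n$ denote the turning points, $S_0,\dots,S_n$ the segments, and $\ell_0,\dots,\ell_n$ the oriented lines carrying them. Set
$$d\m=dq\,dv_0\prod_{i=1}^n\sigma(v_{i-1},v_i)\,dt_i\,dv_i.$$
By the definition of the random flight,
\begin{equation}\label{series}
B(\rho)=\sum_{n\geq0}\int f_0\,G\,e^{-\omega\int_{\gamma_H}\rho}\prod_{i=1}^n\rho(x_i)\,d\m.
\end{equation}

We call $H$ \emph{generic} if no $t_i$ is an observation time, and $x_i\notin S_j$ for $j\notin\{i-1,i\}$. Generic histories form an open set, on which $G$ is continuous. This set has full measure. Indeed, for $j\leq i-2$, the point $x_i$ is absolutely continuous in $R^d$ given $S_j$; for $j\geq i+1$, the direction $v_j$ almost never points from $x_j$ to $x_i$.

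For $n\geq1$, we can also use $(x_1,\dots,x_n,t_1,v_0,v_n)$ as coordinates. Polar coordinates for the vectors $x_{i+1}-x_i$ give
\begin{equation}\label{coordinates}
d\m=\frac{\prod_{i=1}^n\sigma(v_{i-1},v_i)}{\prod_{i=1}^{n-1}|x_{i+1}-x_i|^{d-1}}\;dx_1\cdots dx_n\,dt_1\,dv_0\,dv_n,
\end{equation}
and this density is continuous.

\begin{lem}\label{error}
Let $K$ be a compact set of generic histories with $n\geq 1$ collisions, whose turning points lie in $D$. Let $\varphi=\varphi_r$ be functions with $0\leq\varphi(y,v)\leq\lambda(y)$, such that $X\varphi\to0$ in measure. Then for $1\leq i\leq n$ and $k\in\{i-1,i\}$,
$$\int_K\varphi(x_i,v_k)\prod_{j\neq i}\lambda^\sharp(x_j)\,d\m\to0.$$
\end{lem}

\begin{proof}
We use \eqref{coordinates}, whose density is bounded on $K$, and the bound on $\int_D\lambda^\sharp$. If $k=0$ or $k=n$, then $v_k$ is one of the coordinates, and the integral is at most $C\int X\varphi\,d\ell$. Otherwise the other end of $S_k$ is a turning point $x_i\pm sv_k$. Writing it in polar coordinates $(s,v_k)$, we bound the integral by $C\int X\varphi\cdot X\lambda^\sharp\,d\ell$. In both cases, Lemma~\ref{most} bounds it by $C\|X\varphi\|_2$.

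Now $0\leq X\varphi\leq X\lambda$, and $X\lambda$ converges in $L^2$. So $(X\varphi)^2$ is uniformly integrable, and $\|X\varphi\|_2\to0$.
\end{proof}

\subsection{The weight of a history}

Fix $n_0$. For each $n\leq n_0$, fix a continuous function $w_n$ with values in $[0,1]$ and compact support in the set of generic histories. Constants, and the smallness of $r$, may now depend on these choices. We only consider histories in the support of $f_0w_n$.

The ball which produces the $i$-th reflection of $H$ has centre
$$y_i=x_i+r\,\frac{v_{i-1}-v_i}{|v_{i-1}-v_i|}.$$
For small $r$, this ball meets $\gamma_H$ only at $x_i$. This follows from convexity for $S_{i-1}$ and $S_i$, and from genericity for the other segments. Suppose that $Y_{z_i}=y_i$ for some sites $z_1,\dots,z_n$, and that the event
$$V=\{\text{no $Y_z$ with $z\notin\{z_1,\dots,z_n\}$ is within $r$ of $\gamma_H$}\}$$
holds. Then the billiard trajectory from $(q,v_0)$ has history $H$. For given $(q,v_0)$, these situations are mutually exclusive as $n$, the $z_i$ and $H$ vary.

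Let $J_z=\{j:|o_j-z|\leq Ah\}$. The equality $Y_{z_i}=y_i$ forces $|z_i-x_i|\leq(A+1)h$. The points $x_i$ stay a fixed distance apart, so for small $r$ the sets $J_{z_i}$ are disjoint, and the $Y_{z_i}$ have joint density $\prod_ig_{z_i}$.

For fixed $(q,v_0)$, the map $(t_i,v_i)_i\mapsto(y_i)_i$ is triangular. By the definition of the cross section, its Jacobian is $\prod_ir^{d-1}\sigma(v_{i-1},v_i)$. Changing variables and using $r^{d-1}=\eps^d$, we obtain
\begin{equation}\label{lower}
\E F_r(\Y_r)\geq\sum_{n\leq n_0}\int f_0\,G\,w_n\,W\,d\m,
\end{equation}
where
$$W(H)=\sum_{z_1,\dots,z_n}\Big(\prod_{i=1}^n\eps^dg_{z_i}(y_i)\Big)\,\PP\big(V\mid Y_{z_1}=y_1,\dots,Y_{z_n}=y_n\big).$$
Here conditioning means that each block $(\xi_j)_{j\in J_{z_i}}$ is given its regular conditional law knowing $Y_{z_i}=y_i$. The blocks and the remaining variables stay independent, and the latter keep their laws.

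\subsection{Scatterers close to a collision}

The conditioning may determine the centres close to $y_i$. We show that, whatever they are, they obstruct few directions.

Let $N_z$ be the random set of $v\in\Sp$ for which some $z'\neq z$ satisfies
$$|Y_{z'}-Y_z|\leq4Ah\quad\text{and}\quad\mathrm{dist}(Y_{z'},Y_z+\R v)\leq2r.$$
A centre at distance $s$ from $Y_z$ accounts for a set of directions of measure at most $C(r/s)^{d-1}$. By separation, the centres at distance between $s$ and $2s$ account for at most $C(s/\eps)^d(r/s)^{d-1}=Cs$. So $|N_z|\leq Ch$ for all values of the variables. Define
$$b(y,v)=\eps^d\sum_zg_z(y)\,\PP(v\in N_z\mid Y_z=y).$$
Then
\begin{equation}\label{blocked}
0\leq b(y,v)\leq\lambda(y),\qquad\int Xb\,d\ell=\int_D\int_{\Sp}b(y,v)\,dv\,dy\leq Ch.
\end{equation}

\begin{lem}\label{weight}
For small $r$,
$$W(H)\geq U(\gamma_H)\prod_{i=1}^n\lambda(y_i)-\sum_{i=1}^n\big(b(y_i,v_{i-1})+b(y_i,v_i)\big)\prod_{j\neq i}\lambda(y_j).$$
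\end{lem}

\begin{proof}
Fix sites $z_i$ which contribute to $W(H)$. Call a site $z$ \emph{far} if $J_z$ is disjoint from all the $J_{z_i}$. The conditioning does not change the joint law of the far centres. So with probability at least $U(\gamma_H)$, none of them is within $r$ of $\gamma_H$.

Let $z\notin\{z_1,\dots,z_n\}$ be a site which is not far. Then $|z-z_i|\leq2Ah$ for some $i$, so $|Y_z-Y_{z_i}|\leq4Ah$. If $Y_z$ is within $r$ of $\gamma_H$, then by genericity it is within $r$ of $S_{i-1}$ or of $S_i$. As $|x_i-y_i|=r$, this implies that $v_{i-1}$ or $v_i$ belongs to $N_{z_i}$.

The set $N_{z_i}$ depends only on the variables with $|o_j-z_i|\leq7Ah$, so it is not affected by the conditions at the other collisions. The conditional probability of $V$ is thus at least
$$U(\gamma_H)-\sum_{i=1}^n\sum_{k\in\{i-1,i\}}\PP(v_k\in N_{z_i}\mid Y_{z_i}=y_i).$$
It remains to sum over the sites.
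\end{proof}

\subsection{Convergence of the mean}

We insert Lemma~\ref{weight} in \eqref{lower}. Assume first that $n\geq1$.

Consider the term containing $b(y_i,v_k)$. The vector $e=y_i-x_i$ has length $r$ and depends only on the velocities. So replacing $q$ by $q+e$ preserves $\m$, and translates all turning points by $e$. By \eqref{regular}, $\lambda(y_j)\leq C\lambda^\sharp(x_j+e)$. The integral of this term is therefore at most
$$C\int_Kb(x_i,v_k)\prod_{j\neq i}\lambda^\sharp(x_j)\,d\m,$$
where $K$ consists of the translates of the support of $f_0w_n$ by vectors of length at most $1$. This tends to zero by \eqref{blocked} and Lemma~\ref{error}.

For the first term, \eqref{regular} and Proposition~\ref{void} give
\begin{align*}
U(\gamma_H)\prod_i\lambda(y_i)\geq{}&e^{-\omega\int_{\gamma_H}\rho}\prod_i\lambda(x_i)-C\Big(h+\frac ra\Big)\prod_i\lambda^\sharp(x_i)\\
&-C\sum_{k=0}^n\min(1,\Theta(\ell_k))\prod_i\lambda(x_i).
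\end{align*}
By \eqref{coordinates}, the second term on the right has integral $O(h+r/a)$ over $K$. For the third, note that each $\ell_k$ passes through a turning point $x_i$ with $k\in\{i-1,i\}$. We bound the other factors by $C\lambda^\sharp(x_j)$, and apply Lemma~\ref{error} to
$$\varphi(y,v)=\lambda(y)\min\big(1,\Theta(y+\R v)\big),\qquad y\in D.$$
This is allowed, because $X\varphi=X\lambda\cdot\min(1,\Theta)$ tends to zero in measure by Lemma~\ref{most}. So the integral of the third term tends to zero as well.

Finally, in the coordinates \eqref{coordinates}, the main term is the integral of a fixed continuous, compactly supported function of $(x_1,\dots,x_n)$ against $\prod_i\lambda(x_i)dx_i$. By vague convergence,
$$\liminf_{r\to0}\int f_0\,G\,w_n\,W\,d\m\geq\int f_0\,G\,w_n\,e^{-\omega\int_{\gamma_H}\rho}\prod_i\rho(x_i)\,d\m.$$
For $n=0$, we have $W=U(\gamma_H)$, and the same inequality follows directly from Proposition~\ref{void} and Lemma~\ref{most}.

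Let $w_n$ increase to the indicator function of the generic histories, and let $n_0\to\infty$. By \eqref{series}, $\liminf\E F_r(\Y_r)\geq B(\rho)$. Replacing $G$ by $1-G$ replaces $F_r$ by $1-F_r$ and $B$ by $1-B$, which gives the opposite inequality for the upper limit. Hence $\E F_r(\Y_r)\to B(\rho)$.

\subsection{Conclusion of the proof of Theorem \ref{general}}

We use McDiarmid's inequality \cite{Mc}: if $F$ is a function of finitely many independent variables, and changing the $j$-th variable changes $F$ by at most $c_j$, then
$$\PP(|F-\E F|\geq\eta)\leq2\exp\Big(-2\eta^2\Big/\sum_jc_j^2\Big).$$
The number $F_r(\Y_r)$ depends only on the variables attached to points within $2Ah$ of $D$, and there are at most $Ch^{-d}$ of them. Changing one of them moves at most $C(h/\eps)^d$ centres. By Lemma~\ref{few}, we may take $c_j=C(h/\eps)^dr^{d-1}=Ch^d$. So $\sum_jc_j^2\leq Ch^d$, with $C$ depending only on $d$, $A$ and the test. This proves \eqref{conc}. \qed

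\section{Fixed deformations}\label{almostsure}

\subsection{A sequence of radii}

Define $r_1=e^{-2}$ and $r_{l+1}=r_l-\exp(-\log^2r_l)$. This sequence decreases to zero. It has at most $e^{(s+1)^2}$ terms in $(e^{-s-1},e^{-s}]$, so for every $c>0$,
\begin{equation}\label{summable}
\sum_l\exp(-c\,|\log r_l|^3)<\infty.
\end{equation}

\begin{lem}\label{net}
Let $\Y_r=\eps P_u$ or $\Y_r=\Phi(\eps P)$, for fixed values of the $\xi_{m,k}$. If $F_{r_l}(\Y_{r_l})$ converges as $l\to\infty$, then $F_r(\Y_r)$ has the same limit as $r\to0$.
\end{lem}

\begin{proof}
In both cases the configurations are $A$-separated for a fixed $A$. Let $r\in[r_{l+1},r_l]$, and let $\eps,\eps_l$ be the corresponding spacings. Only the points $p\in P$ with $|p|\leq C/\eps$ matter for either radius. Their centres move by at most $C|\eps-\eps_l|/\eps$ when $r_l$ is replaced by $r$. Like $|r-r_l|$, this is eventually smaller than any given power of $r_l$. We apply Lemma~\ref{tiny} with $n$ arbitrarily large.
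\end{proof}

By Lemmas~\ref{countable} and~\ref{net}, the two almost sure statements reduce to the following: for each test, $F_{r_l}(\Y_{r_l})$ converges almost surely to the expected limit.

\subsection{Proof of Theorem \ref{threshold} (1)}

The amplitude and the wavelength of $u$ vary with the distance to the origin, so we first restrict to an annulus. Fix a small $\eta>0$. Take as sites the points $z=\eps p$, $p\in P$, with $\eta\leq|z|\leq1/\eta$, and let $\Y_r^\eta$ consist of the centres $Y_z=z+\eps u(p)$. Put
$$m_0=\lfloor\log_2(1/\eps)\rfloor,\qquad a=\eps\,\alpha_{m_0},\qquad h=\eps^{1-\beta}.$$
Then $a\leq\eps\leq h$ and $h\to0$. Since $r=\eps^{1+1/(d-1)}$, we have $a/r\geq2^{m_0/(d-1)}\alpha_{m_0}\to\infty$.

We check that $\Y_r^\eta$ is $A$-loose for small $r$, with $A$ depending on $\eta$ but not on $r$. Only the levels $m$ with $\eta/4\leq\eps2^m\leq2/\eta$ occur, and for these $|m-m_0|$ is bounded. So $\eps\alpha_m$ is comparable to $a$, and $\eps2^{\beta m}$ is comparable to $h$. Condition (1) follows, since $u$ is $\frac12$-Lipschitz. Condition (2) holds when $\xi_{m,k}$ is attached to the point $\eps2^{\beta m}k$. For condition (3), each $p$ under consideration admits a pair $(m,k)$ with
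$$\chi(2^{-m}p)=\psi(2^{-\beta m}p-k)=1.$$
So $Y_z$ is the sum of $\eps\tau\alpha_m\xi_{m,k}$ and an independent vector. Convolution with a probability measure does not increase the Lipschitz constant of a density, which gives (3).

The limit density $\rho_\eta$ is the indicator function of the annulus, whose integrals along segments are continuous. Moreover $h^{-d}\geq|\log r|^3$ for small $r$. Theorem~\ref{general}, \eqref{summable} and the Borel--Cantelli lemma show that $F_{r_l}(\Y_{r_l}^\eta)\to B(\rho_\eta)$ almost surely.

For small $\eta$, the centres omitted beyond the annulus lie outside $D$. Those omitted near the origin number at most $C(\eta/\eps)^d$. By Lemma~\ref{few},
$$|F_r(\eps P_u)-F_r(\Y_r^\eta)|\leq C\eta^d$$
for small $r$. Here $C$ does not depend on $\eta$, since only the separation constant of $P_u$ is involved. Also $B(\rho_\eta)\to B(1)$ as $\eta\to0$, by dominated convergence in \eqref{series}. Letting $\eta\to0$ along a sequence concludes the proof. \qed

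\subsection{Proof of Theorem \ref{threshold} (2)}

We use the lower bound of Golse and Wennberg \cite{GW}, due to \cite{BGW} for $d=2$. There is $c>0$ such that, for small $\varrho$ and all $L>\varrho^{1-d}$, the set of $(q,v)\in[0,1]^d\times\Sp$ for which the segment $[q,q+Lv]$ avoids the balls of radius $\varrho$ centred on $\Z^d$ has measure at least $c/(L\varrho^{d-1})$. By symmetry, each orthant of directions carries the same share of this set.

Let $q$ be uniform in $[1,2]^d$, and $v$ uniform among the unit vectors with positive coordinates. The ray $q+\R_+v$ stays at distance at least $1$ from the origin. For $|\eps p|\geq1/2$, the centre $\eps p$ has been moved by $O(\eps^{1+1/(d-1)})=O(r)$. The other balls do not meet the ray. So there is $M>1$ such that the particle moves freely as long as the ray avoids the balls of radius $Mr$ centred on $\eps\Z^d$.

Apply the bound above with $\varrho=Mr/\eps$ and $L=t/\eps$, so that $L\varrho^{d-1}=M^{d-1}t$. For each $t\geq1$ and all small $r$, the event $\{v_t=v_0\}$ has probability at least $c'/t$, with $c'>0$ independent of $t$. This event is closed, and its probability for the random flight with density $1$ is $e^{-\omega t}$. A Boltzmann limit would imply $e^{-\omega t}\geq c'/t$ for all $t\geq1$, which is false. \qed

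\subsection{Proof of Theorem \ref{strain}}

For each radius we use a single level of the series, namely
$$m=m(r)=\big\lfloor(\log_2(1/\eps))^{1/2}\big\rfloor,\qquad a=2^{-m^2},\qquad h=2^{-m}.$$
Then $\eps\leq a\leq h$, $a/r\to\infty$ and $h\to0$, and again $h^{-d}\geq|\log r|^3$ for small $r$.

Freeze the variables of all other levels, and let $\Psi$ be the map obtained from $\Phi$ by omitting level $m$. Take as sites the points $z=\Psi(\eps p)$, with $Y_z=\Phi(\eps p)$, and attach $\xi_{m,k}$ to the point $\Psi(hk)$. The maps $\Phi$ and $\Psi$ are uniformly bi-Lipschitz, and $Y_z$ is the sum of $\tau a\,\xi_{m,k}$, for a suitable $k$, and an independent vector. So $\Phi(\eps P)$ is $A$-loose with amplitude $a$ and range $h$, where $A$ depends neither on $r$ nor on the frozen variables.

Let $\Xi$ be the compact product space of all families $\xi=(\xi_{m,k})$, and write $\Phi_\xi$ for the corresponding map. Let $\overline F_r(\xi)$ be the average of $F_r(\Phi_\xi(\eps P))$ over the variables of level $m(r)$. By \eqref{conc}, applied conditionally on the frozen variables, and by \eqref{summable},
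$$F_{r_l}(\Phi_\xi(\eps_lP))-\overline F_{r_l}(\xi)\to0\quad\text{for almost every }\xi.$$

It remains to find the limit of $\overline F_r(\xi)$. Fix any $\xi\in\Xi$. As $r\to0$, the level $m(r)$ tends to infinity, so the maps $\Psi$ converge uniformly to $\Phi_\xi$. Since $P$ has density one, $\eps^d\sum_p\delta_{\Psi(\eps p)}$ converges vaguely to the image of Lebesgue measure under $\Phi_\xi$. This image has the bounded continuous density $\rho_{\Phi_\xi}$. The first part of Theorem~\ref{general} now gives $\overline F_r(\xi)\to B(\rho_{\Phi_\xi})$, as required. \qed

\end{document}
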